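# Kohn–Sham dynamics with Newtonian nuclei: all exponents, global solutions, and the sharp uniqueness threshold $H^{1/2}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baumeier, Çaylak, Mercuri, Peletier, Prokert and Scharpach proved short-time existence and uniqueness of $H^2$ solutions of the time-dependent Kohn–Sham equations coupled to classical point nuclei, for exchange potentials $\lambda\rho^{q-1}$ with $q\ge 7/2$. We prove this for every $q>1$. The solutions are global if $q<5/3$, or if $\lambda\ge0$ and $q<3$. They can blow up if $\lambda<0$ and $q>5/3$. We also determine how much regularity the coupled problem needs. In particular, for the physical exponent $q=4/3$, global solutions exist for all $L^2$ data, the problem is globally well posed in $H^s$ for $1/2\le s\le1$, and uniqueness fails in $H^s$ for every $0\le s<1/2$.

## 1. Introduction

### 1.1 The system

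Fix $N_{\rm el},N_{\rm nuc}\ge1$, masses $M_K>0$ and charges $Z_K>0$. Put $d=3N_{\rm nuc}$. For $\psi:\mathbb R^3\to\mathbb C^{N_{\rm el}}$ and $X=(X_K)\in\mathbb R^d$, set $\rho=|\psi|^2$ and

$$V_X(x)=-\sum_K\frac{Z_K}{|x-X_K|},\qquad U(X)=\sum_{K<L}\frac{Z_KZ_L}{|X_K-X_L|},$$

$$\Phi_\psi=|\cdot|^{-1}*\rho,\qquad F_\psi(y)=\nabla\Phi_\psi(y)=\int\frac{x-y}{|x-y|^3}\rho(x)\,dx .$$

We study the system

$$i\partial_t\psi+\tfrac12\Delta\psi=G_X(\psi):=\big(V_X+\Phi_\psi+v(\rho)\big)\psi,\tag{1a}$$

$$M_K\ddot X_K=Z_KF_\psi(X_K)-\nabla_{X_K}U(X).\tag{1b}$$

The data are $(\psi,X,\dot X)(0)=(\psi^0,X^0,X^1)$, and the points $X^0_K$ are always assumed distinct.

The system of [1] is the case $v(\rho)=\lambda\rho^{q-1}$. We allow any real function $v$ with $v(0)=0$ that is locally Lipschitz on $(0,\infty)$ and satisfies, for some $q>1$,

$$|v(\rho)|+\rho|v'(\rho)|\le C\rho^{q-1}\quad\text{for a.e. }\rho>0.\tag{H$_q$}$$

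With $w(\rho)=\int_0^\rho v$, the energy is

$$E=\tfrac12\|\nabla\psi\|_2^2+P(\psi,X)+\tfrac12\sum_KM_K|\dot X_K|^2+U(X),$$

where $P(\psi,X)=\int\big(V_X\rho+\tfrac12\Phi_\psi\rho+w(\rho)\big)$.

### 1.2 Previous results

- Cancès and Le Bris [2] proved global existence and uniqueness in $H^2$ for the Hartree–Fock analogue of (1), which has no local term $v$. Baudouin [3] proved existence and regularity for a related model with an external electric field.
- Baumeier, Çaylak, Mercuri, Peletier, Prokert and Scharpach [1] proved short-time existence and uniqueness for (1) when $\psi^0\in H^2$, $v=\lambda\rho^{q-1}$ and $q\ge7/2$. They ask about global existence and blow-up, and for an $H^1$ theory covering the physical exponent $q=4/3$.
- For a time-independent external potential, and hence for *fixed* nuclei, Breteaux, Fantechi and Faupin [4] proved well-posedness in $H^1$ for $q<3$. Their solutions are global if $\lambda\ge0$ or $q<5/3$. They also allow infinitely many orbitals and fractional dispersion, which we do not consider.

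To my knowledge, [1] is the best published result for (1), and uniqueness below $H^2$ was not known even for $v=0$. The system is also the subject of W. Scharpach's thesis (Eindhoven, 2023), which I have not been able to consult.

### 1.3 New results

We say that **(G)** holds in each of the following cases:

- $q<5/3$;
- $q<3$ and $v\ge0$;
- $q=5/3$ and $\|\psi^0\|_2$ is smaller than a constant depending only on $v$.

**Theorem 1 ($H^2$ solutions for all exponents).** *Assume (H$_q$) with any $q>1$, and let $\psi^0\in H^2$. Then (1) has a unique maximal solution with*

$$\psi\in C([0,T^*);H^2)\cap C^1([0,T^*);L^2),\qquad X\in C^2([0,T^*)).$$

*It conserves $\|\psi\|_2$ and $E$. Moreover:*

*(a) If $T^*<\infty$, then $\sup_{t<T^*}\|\psi(t)\|_\infty=\infty$.*

*(b) If (G) holds, then $T^*=\infty$.*

*(c) If $v=\lambda\rho^{q-1}$ with $\lambda<0$ and $q>5/3$, then for any $X^0,X^1$ there are orthonormal Schwartz orbitals $\psi^0_k$ for which $T^*<\infty$.*

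For rougher data, call $s\in[0,1]$ **admissible** if

$$q<1+\frac2{3-2s}.$$

This is the usual condition of scaling subcriticality. For $s=0,\frac12,1$ it reads $q<\frac53$, $q<2$, $q<3$ respectively.

An **$H^s$ solution** on $I=[0,T]$ is a pair

$$\psi\in C(I;H^s)\cap L^2(I;L^{6,2}),\qquad X\in W^{2,1}(I;\mathbb R^d),$$

without nuclear collisions, satisfying (1a) in distributions and (1b) almost everywhere. Here $L^{6,2}$ is the Lorentz space, and the condition involving it makes the force integrable in time. That condition is automatic for $s=1$, because $H^1\subset L^{6,2}$. A solution on $[0,T^*)$ is a solution on every $[0,T]$ with $T<T^*$.

**Theorem 2 (rough solutions).** *Assume (H$_q$), let $s$ be admissible, and let $\psi^0\in H^s$.*

*(a) There is an $H^s$ solution on an interval $[0,T^*)$ such that either $T^*=\infty$ or $\|\psi(t)\|_{H^s}$ is unbounded. The products $\langle\psi_k,\psi_l\rangle$ are conserved. If $q<5/3$, one can take $T^*=\infty$.*

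*(b) If $\psi^0\in H^{1/2}$, the $H^s$ solution is unique. If $s\ge1/2$, it also depends continuously on the data: when $T<T^*$ and the data converge in $H^s\times\mathbb R^{2d}$, the corresponding solutions eventually exist on $[0,T]$ and converge in $C([0,T];H^s)\times C^1([0,T])$.*

*(c) If $s=1$, then $X\in C^2$ and $E$ is conserved. If in addition (G) holds, then $T^*=\infty$.*

The exponent $1/2$ in (b) cannot be lowered.

**Theorem 3 (non-uniqueness below $H^{1/2}$).** *Let $N_{\rm nuc}=1$, assume (H$_q$), and let $s<1/2$ be admissible. There are a radial $\psi^0\in\bigcap_{\sigma<1/2}H^\sigma$ and $\tau>0$ such that the data $(\psi^0,0,0)$ have a continuum of $H^s$ solutions on $[0,\tau]$. No two of them agree on any interval $[0,t]$ with $t>0$. All of them have $\psi\in C([0,\tau];H^\sigma)$ for every $\sigma<1/2$. Such $\psi^0$ are dense among the radial functions in $H^s$.*

Theorem 3 includes the case $v=0$. The failure is caused by the coupling, since (1a) alone is uniquely solvable along every continuous nuclear path (Lemma 7).

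We do not decide global existence for $\lambda>0$ and $q\ge3$, or for $\lambda<0$, $q=5/3$ and large mass.

### 1.4 Method and credit

The starting point is that $\psi$ is a Lipschitz function of $(\psi^0,X)\in L^2\times C^0$ in the endpoint Strichartz norm of Keel and Tao [5]. Applied to space and time translates of a solution, this gives all the regularity we need without differentiating $v$. At regularity $H^{1/2}$ the force is log-Lipschitz, with a constant that is integrable in time. Below $H^{1/2}$, wave packets focusing at times $1/n$ can set a resting nucleus in motion.

Several ingredients are borrowed. Treating moving singular potentials by Strichartz estimates goes back to Yajima [6]. Contraction in a weaker norm, and obtaining $H^2$ regularity from $\partial_t\psi$, are ideas of Kato [7]. Schauder's theorem and Lorentz spaces were used for this type of system in [2]. Excluding collisions through the nuclear energy follows [1]. The virial argument is Glassey's [8], and the proof of energy conservation by time reversal is as in [9].

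## 2. Basic estimates

In Sections 2–5, (H$_q$) holds and $s$ is admissible. Constants may depend on $s$, $v$ and the physical parameters.

We write $\|\cdot\|_{p,r}$ for Lorentz norms. We use the inclusions $H^1\subset L^{6,2}\subset L^6$ and $L^{6/5}\subset L^{6/5,2}$, the fact that $|x|^{-2}\in L^{3/2,\infty}$, and O'Neil's Hölder inequalities [10]:

$$L^{3/2,\infty}\cdot L^{6,2}\subset L^{6/5,2},\qquad L^{6,2}\cdot L^{6,2}\subset L^{3,1},\qquad L^{3/2,\infty}\cdot L^{3,1}\subset L^1.$$

We also use the Gagliardo–Nirenberg inequality

$$\|u\|_\infty\le C\|u\|_6^{1/2}\|\nabla u\|_6^{1/2}.\tag{2}$$

With $\delta_hu=u(\cdot+h)-u$ and $0<\sigma<1$, we have the norm equivalences

$$\|u\|_{H^\sigma}^2\simeq\|u\|_2^2+\int_{|h|\le1}\frac{\|\delta_hu\|_2^2}{|h|^{3+2\sigma}}\,dh,\qquad \|u\|_{H^1}\simeq\|u\|_2+\sup_{h\ne0}\frac{\|\delta_hu\|_2}{|h|}.\tag{3}$$

For a compact interval $I=[t_0,t_1]$, let

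$$S(I)=C(I;L^2)\cap L^2(I;L^{6,2}),\qquad N(I)=L^1(I;L^2)+L^2(I;L^{6/5,2}).$$

We need the endpoint Strichartz estimate in its Lorentz form; this is [5, Theorem 10.1] with $B_0=L^2$ and $B_1=L^1$. If $u(t_0)\in L^2$ and $g\in N(I)$, then the solution of $i\partial_tu+\frac12\Delta u=g$ given by Duhamel's formula belongs to $S(I)$, and

$$\|u\|_{S(I)}\le C_0\big(\|u(t_0)\|_2+\|g\|_{N(I)}\big),\tag{4}$$

with $C_0$ independent of $I$. It is the only distributional solution in $C(I;L^2)$ with that initial value. By (4) and approximation by smooth functions,

$$\|u(t)\|_2^2-\|u(t_0)\|_2^2=2\,\mathrm{Im}\int_{t_0}^t\!\int\bar u\cdot g.\tag{5}$$

Admissibility means that
$$r:=\frac3{(3-2s)(q-1)}>\frac32.$$
Define

$$\mathcal P=\Big\{\frac83,\ 3,\ 4,\ \frac{2r}{r-1}\Big\}\subset(2,6),\qquad Y=\bigcap_{p\in\mathcal P}L^p,\qquad Y'=\sum_{p\in\mathcal P}L^{p'}.$$

Then $Y'$ embeds in the reflexive space $\mathcal Z=L^2+L^{6/5,2}$.

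**Lemma 4.** *Let $\psi,\psi'\in H^s\cap L^{6,2}$ have $H^s$ norms at most $R$, and let $X,X'\in\mathbb R^d$. Then the potential $V_X+\Phi_\psi+v(\rho)$ has norm at most $C_R$ in $L^2+L^4+L^r$, the function $F_\psi$ is continuous, and*

$$\|G_X(\psi)-G_X(\psi')\|_{Y'}\le C_R\|\psi-\psi'\|_Y,\tag{6}$$

$$\|(V_X-V_{X'})\psi\|_{6/5,2}\le C|X-X'|\,\|\psi\|_{6,2},\tag{7}$$

$$\|F_\psi-F_{\psi'}\|_\infty\le C\big(\|\psi\|_{6,2}+\|\psi'\|_{6,2}\big)\|\psi-\psi'\|_{6,2}.\tag{8}$$

*Furthermore, there is $\eta>0$ such that for $|I|\le1$,*

$$\|u\|_{L^2(I;Y)}\le C\|u\|_{S(I)},\qquad \|g\|_{N(I)}\le C|I|^\eta\|g\|_{L^2(I;Y')}.\tag{9}$$

*Proof.* Since $|x|^{-1}\in L^2+L^4$, both $V_X$ and $\Phi_\psi$ are bounded in $L^2+L^4$. By (H$_q$),

$$\big|v(|z|^2)z-v(|z'|^2)z'\big|\le C(|z|+|z'|)^{2q-2}|z-z'|.$$

The embedding $H^s\subset L^{6/(3-2s)}$ bounds $(|\psi|+|\psi'|)^{2q-2}$ in $L^r$. Multiplication by an $L^m$ function maps $L^p$ to $L^{p'}$ when $p=2m/(m-1)$. Taking $m=2,4,r$ handles every term in (6) except $(\Phi_\psi-\Phi_{\psi'})\psi'$. For that term, the Hardy–Littlewood–Sobolev inequality gives

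$$\|(\Phi_\psi-\Phi_{\psi'})\psi'\|_{3/2}\le C\big\||\psi|^2-|\psi'|^2\big\|_{6/5}\|\psi'\|_2\le CR^2\|\psi-\psi'\|_3 .$$

Estimate (7) follows from O'Neil's inequality and

$$\Big|\frac1{|x-y|}-\frac1{|x-y'|}\Big|\le\frac{|y-y'|}2\Big(\frac1{|x-y|^2}+\frac1{|x-y'|^2}\Big).$$

Estimate (8) is also O'Neil's inequality. Applied to translates of $\psi$, it shows that $F_\psi$ is continuous.

The first bound in (9) follows from $L^2\cap L^6\subset Y$. For the second, let $p\in\mathcal P$ and $g\in L^{p'}$. Write $g=g_1+g_2$, where $g_1$ is the restriction of $g$ to the set $\{|g|\le|I|^{-1/2}\|g\|_{p'}\}$. Then

$$|I|^{1/2}\|g_1\|_2\le|I|^{p'/4}\|g\|_{p'},\qquad \|g_2\|_{6/5}\le|I|^{(5p'-6)/12}\|g\|_{p'}.$$

Both exponents on the right are positive. Apply this splitting at each time and use Cauchy–Schwarz in $t$ for $g_1$. ∎

Now let $X,X'$ be continuous paths, and let $\psi,\psi'\in S(I)$ be bounded by $R$ in $L^\infty(I;H^s)$. For $|I|\le1$, Lemma 4 gives

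$$\|G_X(\psi)-G_{X'}(\psi')\|_{N(I)}\le C_R|I|^\eta\|\psi-\psi'\|_{S(I)}+C\sup_I|X-X'|\,\|\psi\|_{S(I)}.\tag{10}$$

For $|I|\le T$, it gives

$$\|G_X(\psi)-G_{X'}(\psi')\|_{L^2(I;\mathcal Z)}\le C_{R,T}\|\psi-\psi'\|_{S(I)}+C\sup_I|X-X'|\,\|\psi\|_{S(I)}.\tag{11}$$

The decomposition $|x|^{-1}\in L^2+L^4$ and the pointwise bound on the local term also show that

$$(X,\psi)\mapsto G_X(\psi)\ \text{ is continuous from }\mathbb R^d\times(L^2\cap L^\infty)\text{ to }L^2.\tag{12}$$

## 3. The electrons along a prescribed path

In this section $I=[0,T]$, and $X,X'\in C(I;\mathbb R^d)$ are arbitrary paths.

**Lemma 5 (stability).** *Let $\psi,\psi'\in S(I)$ be bounded by $R$ in $L^\infty(I;H^s)$. Suppose that $\psi$ solves (1a) along $X$, and that*

$$i\partial_t\psi'+\tfrac12\Delta\psi'=G_{X'}(\psi')+\zeta,\qquad\zeta\in N(I).$$

*Then $\|\psi\|_{S(I)}\le C_{R,T}$, and for $0<t\le T$,*

$$\|\psi-\psi'\|_{S([0,t])}\le C_{R,T}\Big(\|\psi(0)-\psi'(0)\|_2+\sup_{[0,t]}|X-X'|+\|\zeta\|_{N([0,t])}\Big).\tag{13}$$

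*The constants do not depend on the paths.*

*Proof.* Divide the interval into pieces $J$ with $|J|\le1$ and $C_0C_R|J|^\eta\le\frac12$. On each piece, (4) and (10), with $\psi'=0$ and $X'=X$, give $\|\psi\|_{S(J)}\le2C_0R$. Applied to the difference, they then give

$$\|\psi-\psi'\|_{S(J)}\le2C_0\Big(\|(\psi-\psi')(\min J)\|_2+CR\sup_J|X-X'|+\|\zeta\|_{N(J)}\Big).$$

Iterate over the pieces. ∎

**Lemma 6 (regularity).** *Let $\psi$ be as in Lemma 5, with $\psi(0)=\psi^0$. Then*

$$\|\delta_h\psi\|_{S(I)}\le C_{R,T}\big(\|\delta_h\psi^0\|_2+|h|\big),\qquad h\in\mathbb R^3.\tag{14}$$

*(a) If $\psi^0\in H^\sigma$ with $0\le\sigma\le1$, then $\psi\in C(I;H^\sigma)$.*

*(b) If $\psi^0\in H^1$, then $\|\nabla\psi\|_{S(I)}\le C_{R,T}(1+\|\nabla\psi^0\|_2)$.*

*(c) If $\psi^0\in H^2$ and $X$ is Lipschitz, then $\psi\in C(I;H^2)\cap C^1(I;L^2)$.*

*Proof.* The translate $\psi(t,\cdot+h)$ solves (1a) along the path $(X_K-h)_K$. So (14) is a case of (13). For $\sigma<1$, part (a) follows from (14), (3) and dominated convergence.

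Let $g=G_X(\psi)$. If $\psi^0\in H^1$, then (11) and (14) give
$$\|\delta_hg\|_{L^2(I;\mathcal Z)}\le C_{R,T}(1+\|\nabla\psi^0\|_2)|h|.$$
By reflexivity, $\nabla g\in L^2(I;\mathcal Z)\subset N(I)$, with the corresponding bound. Differentiating Duhamel's formula in $x$ and using (4) proves (b), and also (a) for $\sigma=1$.

We prove (c) in two steps.

*Time regularity.* The constant function $\psi'=\psi^0$ satisfies the equation of Lemma 5 with $X'\equiv X(0)$ and $\zeta=\frac12\Delta\psi^0-G_{X(0)}(\psi^0)\in L^2$. Hence $\|\psi(\theta)-\psi^0\|_2\le C\theta$ for $0<\theta<T$. Comparing $\psi$ with its time translate in (13) now gives

$$\|\psi(\cdot+\theta)-\psi\|_{S([0,T-\theta])}\le C\theta .$$

Thus $\partial_t\psi\in L^\infty(I;L^2)$. By (11) and reflexivity, $\partial_tg\in L^2(I;\mathcal Z)\subset N(I)$.

In distributions, $(i\partial_t+\frac12\Delta)\partial_t\psi=\partial_tg$. So $\partial_t\psi$ is the sum of the Duhamel integral of $\partial_tg$ and a free solution in $L^\infty(I;L^2)$. Both are continuous in $L^2$, and therefore $\psi\in C^1(I;L^2)$.

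*Space regularity.* Let $W=V_X+\Phi_\psi+v(\rho)$. Let $k_\mu(x)=e^{-\sqrt{2\mu}|x|}/(2\pi|x|)$ be the kernel of $(\mu-\frac12\Delta)^{-1}$. For almost every $t$ we have $\psi(t)\in L^6$ and

$$\psi+k_\mu*(W\psi)=k_\mu*(i\partial_t\psi+\mu\psi).$$

The potential $W$ is bounded in $L^2+L^4+L^r$, and $\|k_\mu\|_{m'}\to0$ as $\mu\to\infty$ whenever $m>3/2$. By the Hölder and Young inequalities, we can fix $\mu$, independently of $t$, so that $u\mapsto k_\mu*(Wu)$ has norm at most $\frac12$ on both $L^6$ and $L^\infty$.

The right side is bounded in $H^2\subset L^6\cap L^\infty$. The Neumann series therefore gives $\|\psi(t)\|_\infty\le C$. It follows that $g\in L^\infty(I;L^2)$, and then (1a) gives $\psi\in L^\infty(I;H^2)$.

Interpolation with $C(I;L^2)$ yields $\psi\in C(I;L^2\cap L^\infty)$. By (12), $g\in C(I;L^2)$. Finally, (1a) gives $\Delta\psi\in C(I;L^2)$. ∎

**Lemma 7 (existence).** *For each $A>0$ there are $\tau=\tau(A)\in(0,1]$ and $R=R(A)$ with the following property. For $\|\psi^0\|_{H^s}\le A$ and every continuous path $X$, equation (1a) has a unique solution*
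$$\psi=\Psi[\psi^0,X]\in S([0,\tau])\cap C([0,\tau];H^s)$$
*with $\psi(0)=\psi^0$. It satisfies $\|\psi(t)\|_{H^s}\le R$ and conserves the products $\langle\psi_k,\psi_l\rangle$.*

*Proof.* Let $\mathcal B$ be the closed subset of $S=S([0,\tau])$ defined by

$$\|\psi\|_S\le2C_0A,\qquad\|\delta_h\psi\|_S\le C_1\big(\|\delta_h\psi^0\|_2+A|h|\big)\quad\text{for all }h.$$

By (3), its elements are bounded in $L^\infty H^s$ by some $R=R(A,C_1)$. Let $\mathcal D\psi$ be the solution of the linear equation with initial value $\psi^0$ and source $G_X(\psi)$. For $\psi,\psi'\in\mathcal B$, estimates (4) and (10) give

$$\begin{aligned}
\|\mathcal D\psi\|_S&\le C_0A+C_0C_R\tau^\eta\|\psi\|_S,\\
\|\delta_h\mathcal D\psi\|_S&\le C_0\|\delta_h\psi^0\|_2+C_2A|h|+C_0C_R\tau^\eta\|\delta_h\psi\|_S,\\
\|\mathcal D\psi-\mathcal D\psi'\|_S&\le C_0C_R\tau^\eta\|\psi-\psi'\|_S,
\end{aligned}$$

where $C_2$ does not depend on $C_1$. Choose $C_1=2\max(C_0,C_2)$, and then $\tau$ with $C_0C_R\tau^\eta\le\frac12$. Then $\mathcal D$ is a contraction of $\mathcal B$.

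Lemma 5 gives uniqueness, and Lemma 6 gives continuity in $H^s$. Every linear combination of the $\psi_k$ solves a Schrödinger equation with the same real potential. By (5) its $L^2$ norm is constant, and polarisation finishes the proof. ∎

## 4. The force at regularity $H^{1/2}$

Define

$$[\psi]^2=\|\psi\|_{6,2}^2+\int_{|h|\le1}\frac{\|\delta_h\psi\|_{6,2}^2}{|h|^4}\,dh,\qquad\omega(z)=z\log(e+1/z),\quad\omega(0)=0.$$

The function $\omega$ is increasing, $\omega(z)\ge z$, and $\int_0^1dz/\omega(z)=\infty$. By (14), (3) and Fubini's theorem, a solution as in Lemma 6 satisfies

$$\int_0^T[\psi(t)]^2\,dt\le C_{R,T}\big(1+\|\psi^0\|_{H^{1/2}}^2\big).\tag{15}$$

**Lemma 8.** *For all $y,y'\in\mathbb R^3$,*
$$|F_\psi(y)-F_\psi(y')|\le C[\psi]^2\,\omega(|y-y'|).$$

*Proof.* We have $F_\psi=k*|\psi|^2$ with $k(x)=-x/|x|^3$. Split $k=k_1+k_2$ by a smooth cutoff at radius $\ell$, with $k_1$ the inner part. Then $\|k_1\|_{6/5}\le C\ell^{1/2}$ and $\|\nabla k_2\|_{6/5}\le C\ell^{-1/2}$. Optimising in $\ell$ gives

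$$\operatorname{Lip}(k*g)\le C\|g\|_6^{1/2}\|\nabla g\|_6^{1/2},\qquad g\in W^{1,6}\cap L^{3,1}.\tag{16}$$

Take a smooth $\varphi$ supported in the unit ball with $\int\varphi=1$. For $j\ge0$, put

$$u_j=\int2^{3j}\varphi(2^jh)\,\psi(\cdot+h)\,dh,\qquad c_j^2=2^{4j}\int_{|h|\le2^{-j}}\|\delta_h\psi\|_{6,2}^2\,dh.$$

Then $\sum_jc_j^2\le C[\psi]^2$. Using $\int\varphi=1$, $\int\nabla\varphi=0$ and Cauchy–Schwarz, we get

$$\|\psi-u_j\|_{6,2}\le C2^{-j/2}c_j,\qquad\|\nabla u_j\|_6\le C2^{j/2}c_j.\tag{17}$$

Fix an integer $n\ge0$, and set
$$m_n=\|\psi\|_6+\sum_{j\le n}c_j\le C\sqrt{1+n}\,[\psi].$$
By (2) and (17), $\|u_{j+1}-u_j\|_\infty\le C(c_j+c_{j+1})$. Also $\|u_0\|_\infty+\|u_0\|_{W^{1,6}}\le C\|\psi\|_6$. Hence $\|u_j\|_\infty\le Cm_n$ for $j\le n$.

For $j<n$, the function $g_j=|u_{j+1}|^2-|u_j|^2$ therefore satisfies

$$2^{j/2}\|g_j\|_6+2^{-j/2}\|\nabla g_j\|_6\le Cm_n(c_j+c_{j+1}).$$

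Apply (16) to $|u_0|^2$ and to each $g_j$, and sum. This gives $\operatorname{Lip}(F_{u_n})\le Cm_n^2$. By (8) and (17), $\|F_\psi-F_{u_n}\|_\infty\le C2^{-n/2}[\psi]^2$. Consequently

$$|F_\psi(y)-F_\psi(y')|\le C[\psi]^2\big((1+n)|y-y'|+2^{-n/2}\big).$$

For $y\ne y'$, choose the least $n\ge0$ with $2^{-n/2}\le|y-y'|$. ∎

## 5. Proof of Theorem 2

### 5.1 Existence

For $f\in L^1([0,\tau];\mathbb R^d)$, consider the ordinary differential equation

$$M_K\ddot Q_K=f_K-\nabla_{K}U(Q),\qquad Q(0)=X^0,\quad\dot Q(0)=X^1 .$$

The quantity $\mathcal H=1+\frac12\sum M_K|\dot Q_K|^2+U(Q)$ satisfies $\dot{\mathcal H}=f\cdot\dot Q\le C|f|\sqrt{\mathcal H}$. Hence

$$\sqrt{\mathcal H(t)}\le\sqrt{\mathcal H(0)}+C\|f\|_{L^1}.\tag{18}$$

This bounds the velocities from above and the internuclear distances from below. Since $\nabla U$ is Lipschitz on each sublevel set of $U$, there is a unique solution on all of $[0,\tau]$. By Gronwall's lemma it depends continuously on $(f,X^0,X^1)$.

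Let $\|\psi^0\|_{H^s}\le A$ and $\tau=\tau(A)$. Given $X\in C([0,\tau];\mathbb R^d)$, put

$$\psi=\Psi[\psi^0,X],\qquad f_K(t)=Z_KF_{\psi(t)}(X_K(t)),\qquad\mathcal T(\psi^0,X^0,X^1;X)=Q.$$

By (8) and Lemma 5, $\|f\|_{L^1}\le C_A$, whatever $X$ is.

The map $\mathcal T$, with values in $C([0,\tau];\mathbb R^d)$, is jointly continuous in its arguments. Indeed, suppose that $\psi^0_n\to\psi^0$ within the $H^s$ ball of radius $A$, and that $X_n\to X$ uniformly. Then $\psi_n\to\psi$ in $S$ by (13), so $F_{\psi_n}\to F_\psi$ in $L^1L^\infty$ by (8). Also $F_\psi(X_{n,K})\to F_\psi(X_K)$ in $L^1$ by dominated convergence. Thus $f_n\to f$ in $L^1$.

For fixed data, (18) shows that the range of $\mathcal T$ is bounded in $C^1$. It is therefore precompact in $C^0$, and Schauder's theorem gives a fixed point $X$. The pair $(\Psi[\psi^0,X],X)$ is an $H^s$ solution on $[0,\tau(A)]$.

The length of this step depends only on the $H^s$ norm of $\psi^0$. Iterating gives the alternative in (a). If $q<5/3$, then $s=0$ is admissible, and conservation of $\|\psi\|_2$ allows steps of a fixed length. This gives a global $H^0$ solution, which is an $H^s$ solution by Lemma 6(a). This proves (a).

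### 5.2 Uniqueness

Let $(\psi,X)$ and $(\psi',X')$ be $H^s$ solutions on $[0,T]$, with $\psi(0)\in H^{1/2}$. Put

$$D(t)=\|\psi(0)-\psi'(0)\|_2+\sup_{[0,t]}\big(|X-X'|+|\dot X-\dot X'|\big).$$

We have $\sup_{[0,t]}|X-X'|\le D(0)+\int_0^tD$. So (8) and (13) give

$$\int_0^t\|F_\psi-F_{\psi'}\|_\infty\le C\|\psi-\psi'\|_{S([0,t])}\le CD(0)+C\int_0^tD.$$

Subtract the two Newton equations, integrate, and apply Lemma 8 to $F_\psi(X_K)-F_\psi(X'_K)$. The result is

$$D(t)\le CD(0)+C\int_0^t\big(1+[\psi(t')]^2\big)\,\omega(D(t'))\,dt'.\tag{19}$$

Here $C$ depends only on $T$, the $H^s$ bounds, and a lower bound for the internuclear distances. The weight in (19) is integrable by (15).

Osgood's lemma now shows that $D\equiv0$ if $D(0)=0$, and that $D(T)\to0$ as $D(0)\to0$ when $\psi$ and $C$ are fixed. Together with (13), this proves uniqueness.

### 5.3 Energy and global existence

Let $s=1$. Since $\psi\in C(I;L^{6,2})$, the force is continuous in time, so $X\in C^2$.

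The derivative of $P$ with respect to $\psi$ is $2\,\mathrm{Re}\langle G_X(\psi),\cdot\rangle$, and $\nabla_{X_K}P=-Z_KF_\psi(X_K)$. By (6), (8) and interpolation, $P$ is uniformly continuous for the distance $\|\psi-\psi'\|_2+|X-X'|$ when $\psi,\psi'$ range over a bounded subset of $H^1$.

Choose $\psi^0_n\in H^2$ converging to $\psi^0$ in $H^1$. On a common interval $[0,\tau]$, let $\psi_n=\Psi[\psi^0_n,X]$, using the *same* path $X$. By Lemma 6(c) and (12), we may differentiate:

$$\frac d{dt}\Big(\tfrac12\|\nabla\psi_n\|_2^2+P(\psi_n,X)\Big)=2\,\mathrm{Re}\langle i\partial_t\psi_n,\partial_t\psi_n\rangle-\sum_KZ_KF_{\psi_n}(X_K)\cdot\dot X_K.$$

The first term on the right vanishes. The $\psi_n$ are bounded in $H^1$ and converge to $\psi$ in $S$. Integrate in time and pass to the limit, using (8) and weak lower semicontinuity. Adding the energy identity for (1b) gives $E(t)\le E(0)$ on $[0,\tau]$.

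The argument applies from any initial time, so $E$ is non-increasing. The pair $(\overline{\psi(T-t)},X(T-t))$ is also a solution. Hence $E$ is constant.

Hardy's inequality gives

$$\int V_X\rho\ge-C\|\psi\|_2\|\nabla\psi\|_2,\tag{20}$$

and the other Coulomb terms in $E$ are nonnegative. If $v\ge0$, conservation of mass and energy therefore bounds $\|\nabla\psi\|_2$. The same holds for $q=5/3$ and small mass, because then $\int|w(\rho)|\le C\|\psi\|_2^{4/3}\|\nabla\psi\|_2^2$. The case $q<5/3$ was treated in §5.1. This proves (c).

### 5.4 Continuous dependence

Let $s\ge1/2$ and $A=1+\sup_{[0,T]}\|\psi\|_{H^s}$. It suffices to work on $[0,\min(T,\tau(A))]$ and iterate finitely many times.

For large $n$, the approximating solutions $(\psi_n,X_n)$ exist on this interval and are bounded by $R(A)$ in $H^s$. By (18), their nuclei are uniformly separated. Thus (19) and (13) give convergence in $S\times C^1$.

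Suppose $s<1$. By (3) and (14), for $0<\ell<1$,

$$\sup_t\|\psi_n-\psi\|_{H^s}^2\le C_\ell\|\psi_n-\psi\|_S^2+C\|\psi_n^0-\psi^0\|_{H^s}^2+C\int_{|h|\le\ell}\frac{\|\delta_h\psi^0\|_2^2+|h|^2}{|h|^{3+2s}}\,dh.$$

Let $n\to\infty$, and then $\ell\to0$.

Suppose $s=1$. Energy conservation and the continuity of $P$ give $\|\nabla\psi_n(t)\|_2\to\|\nabla\psi(t)\|_2$ uniformly in $t$. If $t_n\to t$, then $\psi_n(t_n)\to\psi(t)$ weakly in $H^1$ with convergence of norms, hence strongly. This is uniform convergence in $H^1$. The proof of Theorem 2 is complete. ∎

## 6. Proof of Theorem 1

**Existence, uniqueness and (a).** For $\Lambda>0$, the function $v_\Lambda(\rho)=v(\min(\rho,\Lambda))$ satisfies (H$_{q'}$) with $q'=\min(q,4/3)$. By Theorem 2 and Lemma 6(c), the system with $v_\Lambda$ has a unique global solution in the class of Theorem 1. It conserves mass and energy.

Take $\Lambda>\|\psi^0\|_\infty^2$. Since $H^2\subset L^\infty$, this solution satisfies $\rho<\Lambda$ for a short time, and there it solves (1).

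Conversely, any solution of (1) in this class with $\rho<\Lambda$ coincides with the solution for $v_\Lambda$. Every solution is bounded on compact time intervals, so uniqueness and the conservation laws follow.

Suppose that $T^*<\infty$ and that $\rho$ is bounded on $[0,T^*)$. Choose $\Lambda$ strictly larger than its supremum. The solution for $v_\Lambda$ then continues the solution of (1) beyond $T^*$, a contradiction. This proves (a).

**Proof of (b).** Apply Lemma 6(c) to the global $H^1$ solution of Theorem 2(c).

**Proof of (c).** Put $\gamma=3(q-1)>2$. Write $E=E_{\rm kin}+E_{\rm C}+E_{\rm x}$, where $E_{\rm kin}$ is the total kinetic energy, $E_{\rm x}=\frac\lambda q\int\rho^q$, and $E_{\rm C}$ is the sum of the three Coulomb terms.

Let $a\in C_c^\infty(\mathbb R^3)$ be real. Since $\psi\in CH^2\cap C^1L^2$, integration by parts gives

$$\frac d{dt}\int a\rho=\mathrm{Im}\int\bar\psi\cdot(\nabla a\cdot\nabla)\psi,$$

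$$\begin{aligned}\frac{d^2}{dt^2}\int a\rho={}&\sum_{j,k}\int\partial_{jk}a\;\mathrm{Re}(\partial_j\bar\psi\cdot\partial_k\psi)-\frac14\int\rho\,\Delta^2a\\&-\int\rho\,\nabla a\cdot\nabla(V_X+\Phi_\psi)+\frac{\lambda(q-1)}q\int\rho^q\Delta a.\end{aligned}$$

Assume $|x|\psi^0\in L^2$. Take $a=|x|^2\vartheta(x/\ell)^2$, where $\vartheta\in C_c^\infty$ equals $1$ near $0$. Since $|\nabla a|\le C\sqrt a$ uniformly in $\ell$, the first identity shows that $\int|x|^2\rho$ is locally bounded on $[0,T^*)$.

We may then let $\ell\to\infty$ in the time-integrated identities. The Coulomb terms are dominated by means of Hardy's inequality and (8). In the limit, the Hartree term contributes $\int\Phi_\psi\rho$, by symmetrisation. Moreover, (1b) gives

$$-2\int\rho\,x\cdot\nabla V_X+2\sum_KM_KX_K\cdot\ddot X_K=2\int V_X\rho+2U(X).$$

Hence $\mathcal I=\int|x|^2\rho+\sum_KM_K|X_K|^2$ satisfies

$$\begin{aligned}\ddot{\mathcal I}&=4E_{\rm kin}+2E_{\rm C}+2\gamma E_{\rm x}\\&=2\gamma E-(2\gamma-4)E_{\rm kin}-(2\gamma-2)E_{\rm C}\ \le\ 2\gamma E+C\|\psi^0\|_2^2 .\end{aligned}$$

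The last step uses (20) and $\gamma>2$.

Take $\psi^0=\mu^{3/2}\varphi(\mu\,\cdot)$, where $\varphi$ has orthonormal Schwartz components. Then $E\le C\mu^2-c\mu^\gamma$ for $\mu\ge1$, while $\|\psi^0\|_2$ is fixed. For large $\mu$, $\ddot{\mathcal I}$ is bounded above by a negative constant. Since $\mathcal I\ge0$, we must have $T^*<\infty$. ∎

## 7. Proof of Theorem 3

There is one nucleus, with mass $M$ and charge $Z$, and $U=0$. For radial $\psi^0$, the function $\Psi[\psi^0,0]$ is radial by the uniqueness in Lemma 7. It exerts no force at the origin, so $(\Psi[\psi^0,0],0)$ solves (1). We construct radial data for which there is also a solution with a moving nucleus.

### Step 1. Focusing wave packets

Let
$$\Gamma(t,x)=(1+it)^{-3/2}\exp\Big(-\frac{|x|^2}{2(1+it)}\Big).$$
This solves $i\partial_t\Gamma+\frac12\Delta\Gamma=0$. With $\langle t\rangle=(1+t^2)^{1/2}$, its modulus is $\langle t\rangle^{-3/2}e^{-|x|^2/(2\langle t\rangle^2)}$.

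Fix a unit vector $\mathbf c\in\mathbb C^{N_{\rm el}}$, and define

$$t_n=\frac1n,\qquad t_n^\pm=t_n\pm2^{-n},\qquad I_n=[t_n^-,t_n^+],$$

$$\phi_n(t,x)=n^22^n\,\Gamma\big(4^n(t-t_n),2^nx\big)\,\mathbf c.$$

Each $\phi_n$ is a radial free solution. Direct computation gives, for $0\le\sigma\le1$,

$$\|\phi_n(t)\|_{H^\sigma}\le Cn^22^{(\sigma-1/2)n},\tag{21}$$

$$\|\phi_n\|_{L^2(\mathbb R;L^\infty)}\le Cn^2,\qquad\|\phi_n\|_{L^2(\mathbb R\setminus I_n;L^\infty)}\le Cn^22^{-n},\tag{22}$$

$$|\phi_n(t,x)|\ge cn^22^n\quad\text{for }|t-t_n|\le4^{-n},\ |x|\le2^{1-n}.\tag{23}$$

For $p\in\mathcal P$, put $\theta_p=\frac32-\frac3p\in(0,1)$. Then

$$\|\phi_n(t)\|_p=c_p\,n^22^{-n/2}\big(2^{-n}\langle4^n(t-t_n)\rangle\big)^{-\theta_p}.$$

Choose $\beta\in(\frac12,1)$ with $2\beta\theta_p<1$ for all $p\in\mathcal P$. Since $\langle z\rangle\ge|z|^\beta$, the expression in parentheses is at least $2^{(2\beta-1)n}|t-t_n|^\beta$. Thus, for some $\kappa>0$,

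$$\|\phi_n\|_{L^2([0,1];Y)}\le Cn^22^{-n/2-\kappa n}.\tag{24}$$

Fix a radial $\chi\in H^1$, and put $A=\|\chi\|_{H^s}+1$ and $\tau=\tau(A)$. For a large integer $n_0$, set

$$\psi^0_m=\chi+\sum_{n=n_0}^m\phi_n(0),\qquad n_0-1\le m\le\infty .$$

By (21), $\psi^0_m\to\psi^0_\infty$ in $H^\sigma$ for every $\sigma<1/2$. Also $\sup_m\|\psi^0_m-\chi\|_{H^s}\to0$ as $n_0\to\infty$. It therefore suffices to prove non-uniqueness for $\psi^0=\psi^0_\infty$ and all large $n_0$; density then follows.

From now on, $c,C>0$ do not depend on $n_0$, $n$, $m$, or the parameter $\varepsilon$ introduced below. We enlarge $n_0$ finitely many times. In particular, we assume that $\|\psi^0_m\|_{H^s}\le A$ and that, for $n\ge n_0$, we have $I_n\subset(0,\tau)$ and

$$d_n:=t_{n-1}^--t_n^+\in[\tfrac12n^{-2},\,2n^{-2}].$$

### Step 2. The solution with the nucleus at rest

Let $u_m=\Psi[\psi^0_m,0]$. We claim that for finite $m$,

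$$u_m=\sum_{n=n_0}^m\mathbf 1_{I_n}(t)\,\phi_n+r_m,\qquad\|r_m\|_{L^2([0,\tau];L^\infty)}\le C.\tag{25}$$

Put $z_n=u_n-u_{n-1}-\phi_n$. The function $u_{n-1}+\phi_n$ has the same initial value as $u_n$. It satisfies the equation of Lemma 5 with $X'=0$ and
$$\zeta=G_0(u_{n-1})-G_0(u_{n-1}+\phi_n).$$
By (6), (9), (13) and (24),

$$\|z_n\|_S\le Cn^22^{-n/2-\kappa n}.$$

Lemma 6(b), (4) and (21) give $\|\nabla z_n\|_S\le Cn^22^{n/2}$. Hence (2) yields

$$\|z_n\|_{L^2L^\infty}\le Cn^22^{-\kappa n/2},$$

which is summable in $n$. The solution $u_{n_0-1}$ has initial value $\chi\in H^1$, so it is bounded in $L^2L^\infty$ by Lemma 6(b) and (2). Together with the second bound in (22), this proves (25).

### Step 3. A scalar equation for a displaced nucleus

Fix a unit vector $\mathbf e\in\mathbb R^3$, a finite $m\ge n_0$, and $\varepsilon\ge0$. Let $(\psi,X)$ be the solution on $[0,\tau]$ with data $(\psi^0_m,\varepsilon\mathbf e,0)$, constructed in §5.1.

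Since $\psi^0_m\in H^1$, §5.2 shows that this solution is unique and that $X$ depends continuously on $\varepsilon$. Uniqueness and symmetry under rotations about $\mathbf e$ give $X(t)=\xi(t)\mathbf e$. Write $\xi^*(t)=\sup_{[0,t]}|\xi|$.

For almost every $t$, the function $u_m(t)$ is radial and continuous. Newton's theorem gives
$$F_{u_m}(y)=-\frac y{|y|^3}\int_{|x|<|y|}|u_m|^2 .$$
Therefore

$$\ddot\xi=-a(t)\xi+b(t),\tag{26}$$

where

$$a(t)=\frac{4\pi Z}{3M}\operatorname*{avg}_{|x|<|\xi(t)|}|u_m(t,x)|^2\ge0,\qquad b=\frac ZM\,(F_\psi-F_{u_m})(X)\cdot\mathbf e.$$

When $\xi(t)=0$, the average means the value at $x=0$.

The functions $\psi$ and $u_m$ have the same initial value. So (8) and (13) control $b$, while (22) and (25) control $a$. For $t\le\tau$ and $n_0\le n\le m$,

$$\int_0^t|b|\le C\xi^*(t),\qquad\int_{[0,\tau]\setminus\bigcup_{k=n_0}^mI_k}a\le C,\qquad\int_{I_n}a\le Cn^4.\tag{27}$$

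On $I_n$ we have $|u_m|^2\ge\frac12|\phi_n|^2-|r_m|^2$. By (23) and (25), for large $n_0$,

$$\int_{I_n}a\ge cn^4\qquad\text{provided }|\xi|\le2^{1-n}\text{ on }I_n.\tag{28}$$

### Step 4. Amplification

As time increases, the intervals occur in the order $I_m,I_{m-1},\dots,I_{n_0}$. Put $x_n=\xi(t_n^-)$, and consider the property

$$x_n\ne0,\qquad\xi^*(t_n^-)\le2|x_n|,\qquad|\dot\xi(t_n^-)|\le n^3|x_n|.\tag{P$_n$}$$

On $[0,t_m^-]$, (26) and (27) give $|\dot\xi|\le C\xi^*(t_m^-)$. Since $t_m^-\le1/n_0$, it follows for large $n_0$ that $|\xi-\varepsilon|\le\varepsilon/4$ on this interval. Thus (P$_m$) holds for every $\varepsilon>0$.

The quantity $\max_{n_0\le n\le m}2^n|x_n|$ is continuous in $\varepsilon$. It vanishes at $\varepsilon=0$, by uniqueness, and it exceeds $1$ at $\varepsilon=2^{1-m}$. Choose $\varepsilon=\varepsilon_m\in(0,2^{1-m})$ such that

$$\max_{n_0\le n\le m}2^n|x_n|=1.\tag{29}$$

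**Claim.** *If $n_0<n\le m$ and (P$_n$) holds, then (P$_{n-1}$) holds, and*

$$4|x_n|\le|x_{n-1}|\le Cn^2|x_n|.\tag{30}$$

*Crossing $I_n$.* Let $o_n=\sup_{I_n}|\xi-x_n|$. By (P$_n$), (26) and (27), we have $|\dot\xi|\le Cn^4(|x_n|+o_n)$ on $I_n$. Since $|I_n|=2^{1-n}$, for large $n_0$ this gives

$$o_n\le Cn^42^{-n}|x_n|\le|x_n|.$$

By (29), $\xi^*(t_n^+)\le2|x_n|\le2^{1-n}$, so (28) applies. Integrating (26) over $I_n$ gives

$$\Big|\dot\xi(t_n^+)+x_n\int_{I_n}a\Big|\le\big(n^3+Cn^82^{-n}+C\big)|x_n|.$$

Hence the outgoing speed $\nu_n=|\dot\xi(t_n^+)|$ satisfies

$$cn^4|x_n|\le\nu_n\le Cn^4|x_n|.\tag{31}$$

*Crossing the gap.* For $t\in[t_n^+,t_{n-1}^-]$, (26) and (27) give

$$|\dot\xi(t)-\dot\xi(t_n^+)|\le C\xi^*(t_{n-1}^-),$$

$$\big|\xi(t)-(t-t_n^+)\dot\xi(t_n^+)\big|\le2|x_n|+Cd_n\,\xi^*(t_{n-1}^-).$$

We have $d_n\le2n^{-2}$, and (31) gives $|x_n|\le Cn^{-2}d_n\nu_n$. Absorbing the last term, we obtain

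$$(1-Cn^{-2})\,d_n\nu_n\le|x_{n-1}|\le\xi^*(t_{n-1}^-)\le(1+Cn^{-2})\,d_n\nu_n,$$

$$|\dot\xi(t_{n-1}^-)|\le2\nu_n\le Cn^2|x_{n-1}|.$$

For large $n_0$, these inequalities give (P$_{n-1}$). With (31) they also give $cn^2|x_n|\le|x_{n-1}|\le Cn^2|x_n|$, which implies (30). The claim is proved.

By induction, (30) holds for all $n_0<n\le m$. Its lower bound shows that the maximum in (29) is attained at $n=n_0$, so $|x_{n_0}|=2^{-n_0}$. Its upper bound then gives

$$|\xi(t_n^-)|\ge\ell_n:=2^{-n_0}\prod_{k=n_0+1}^n(Ck^2)^{-1}>0,\qquad n_0\le n\le m.\tag{32}$$

The numbers $\ell_n$ do not depend on $m$.

### Step 5. Passage to the limit

Denote the path just constructed by $\xi_m\mathbf e$. It satisfies

$$\xi_m\mathbf e=\mathcal T(\psi^0_m,\varepsilon_m\mathbf e,0;\,\xi_m\mathbf e).$$

By (18), the $\xi_m$ are bounded in $C^1([0,\tau])$. A subsequence therefore converges uniformly to some $\xi_\infty$. Since $\psi^0_m\to\psi^0_\infty$ in $H^s$ and $\varepsilon_m\to0$, the continuity of $\mathcal T$ shows that

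$$\big(\Psi[\psi^0_\infty,\xi_\infty\mathbf e],\ \xi_\infty\mathbf e\big)$$

is an $H^s$ solution with data $(\psi^0_\infty,0,0)$. By (32), $\xi_\infty(t_n^-)\ne0$ for every $n\ge n_0$.

The data are invariant under rotations. Rotating this solution gives, for each unit vector $\mathbf e'$, a solution with the same data and nuclear path $\xi_\infty\mathbf e'$. Since $t_n^-\to0$, no two of these solutions agree on any interval $[0,t]$ with $t>0$. By Lemma 6(a), all of them are continuous in $H^\sigma$ for every $\sigma<1/2$. ∎
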